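\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\overline{A}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cohomological rigidity of arrangements]{Cohomological rigidity of graphic arrangements and of the property to be a representable matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology ring of the complement of a complex hyperplane arrangement is the Orlik--Solomon algebra of its matroid. Different matroids may have isomorphic algebras, and we study what the abstract graded algebra remembers. We prove that over any infinite field it determines whether the matroid is representable. We then solve the cohomological rigidity problem for graphic and, more generally, unimodular arrangements: the cohomology ring determines the complement up to an isomorphism of algebraic varieties, among all essential central arrangements. It follows that a simple binary matroid and another simple matroid have isomorphic integral Orlik--Solomon algebras if and only if their Bergman fans are isomorphic. The main tool is an analog of the annihilator lemma of toric topology.
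\end{abstract}

\maketitle

\section*{Introduction}
Let $\K$ be a field, $E$ a set of $n\geqslant1$ elements, and $T=(\K^*)^E$. A subspace $L\subset\K^E$ defines a matroid $M(L)$ on $E$, in which a set is independent if the corresponding coordinates are linearly independent on $L$. We call $L$ a {\it realization} of $M(L)$. If $M(L)$ is simple, the coordinates cut out an essential central arrangement of $n$ hyperplanes in $L$, and every such arrangement arises in this way. Its complement is
$$
L\cap T\simeq U(L)\times\K^*,\quad\text{where }U(L)=(L\cap T)/\K^*.
$$
For $\K=\C$, P.~Orlik and L.~Solomon \cite{OS80} identified the cohomology ring of the complement with a graded algebra $A(M)$, $M=M(L)$. This algebra is defined for every simple matroid, representable or not.

\begin{definition}
A property of simple matroids is {\it $OS$-rigid over $\K$} if it passes from $M$ to $M'$ whenever $A(M;\K)\simeq A(M';\K)$ as graded algebras. A matroid $M$ is {\it $OS$-rigid} if being isomorphic to $M$ is such a property.
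\end{definition}

To decide which matroids have isomorphic algebras is a classical problem, surveyed by M.~Falk in \cite{F01}. The first non-trivial pair is due to L.~Rose and H.~Terao. M.~Falk \cite{F93} constructed line arrangements with different matroids and homotopy equivalent complements. C.~Eschenbrenner and M.~Falk \cite{EF99} used parallel connections to obtain arbitrarily large families of matroids with the same algebra, which may be taken graphic. In their examples the complements are diffeomorphic. It is natural to ask whether this is so for {\it every} pair of graphic arrangements with isomorphic cohomology rings. This is the cohomological rigidity problem for graphic arrangements. For general arrangements the answer is negative by G.~Rybnikov's example \cite{R11}.

The usual way to distinguish Orlik--Solomon algebras is by their resonance varieties \cite{F97}. With their help E.~Delucchi and M.~Falk \cite{DF17} separated the group of the non-Pappus oriented matroid from the groups of realizable arrangements. This suggests a second question: can the algebra of a non-representable matroid ever be the cohomology ring of an arrangement complement? To our knowledge both questions have been open.

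\begin{definition}
Let $\K$ be algebraically closed, and let $\Gr(M)$ be the variety of all realizations of $M$. A realization $L$ is {\it isolated} if the orbit $TL$ is open in $\Gr(M)$, and {\it unique} if $TL=\Gr(M)$.
\end{definition}

Every realization of a binary matroid is unique by a theorem of T.~Brylawski and D.~Lucas (see \cite[Chapter 6]{O11}). This applies to {\it unimodular} arrangements, that is complex realizations of regular matroids, and in particular to graphic arrangements.

We answer both questions.
\begin{itemize}
\item Representability over an infinite field $\K$ is $OS$-rigid over $\K$ (Theorem \ref{repth}).
\item If $L$ is an isolated realization of $M$ and $A(M;\K)\simeq A(M';\K)$, then $U(L)\simeq U(L')$ as varieties for some realization $L'$ of $M'$ (Theorem \ref{mainth}). In particular, the complement of a unimodular arrangement is determined by its cohomology ring (Corollary \ref{unicor}).
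\item For binary matroids the Bergman fan is a complete invariant of the Orlik--Solomon algebra (Corollary \ref{bincor}).
\end{itemize}

The scheme of the proof has a parallel in toric topology. F.~Fan, J.~Ma and X.~Wang \cite{FMW15} recognized the monomial classes in the cohomology of certain moment-angle manifolds by the dimensions of their annihilators. N.~Erokhovets \cite{E20} showed how to proceed when this test fails. One first proves that the class of objects is itself determined by the ring, as the case of equality in an inequality between ranks. One then describes the {\it bad} elements on which the test may fail, and finds subsets that remain invariant in spite of them. In \cite{E20} bad elements come from $4$-belts of a polytope. Here they come from $2$-separations of a matroid, and the annihilator of an element $x$ is replaced by a variety of subspaces through $x$ that annihilate all relations of the algebra.

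The paper is arranged as follows.

In Section \ref{cohsec} we fix notation and recall the necessary facts on Orlik--Solomon algebras.

In Section \ref{repsec} we recover the space of realizations from the algebra, up to birational equivalence.

In Section \ref{consec} we study the component of this space given by an isolated realization. Its closure is M.~Kapranov's {\it visible contour} \cite{K93}.

In Section \ref{annsec} we prove an analog of the annihilator lemma. It is close to the method of unstable hyperplanes in the Torelli problem for logarithmic sheaves \cite{DK93,V00,FMV13}. In particular, Lemma \ref{badlem} rests on the Kronecker--Weierstrass normal form, which plays a similar role in \cite{FMV13}.

In Section \ref{divsec} we find out which boundary divisors of the contour are determined by the algebra, and construct automorphisms that move the others.

In Section \ref{mainsec} we prove cohomological rigidity and its corollaries.

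In Section \ref{exsec} we show by examples that our hypotheses cannot be omitted.

\begin{remark}
Theorem \ref{repth} concerns all simple matroids. We do not claim a classification of the Orlik--Solomon algebras of matroids without isolated realizations.
\end{remark}

\section{Cohomology ring of the complement of an arrangement}\label{cohsec}
For matroids we refer to \cite{O11}. The matroids $M$ and $M'$ are always simple, and objects attached to $M'$ carry a prime. The rank of $M$ is $r=d+1$. Isomorphisms of algebras preserve the grading.

We regard $\K^E$ as the ring of functions on $E$, and write $1_F$ for the indicator of $F\subset E$. For $L\subset\K^E$ let $L|_F$ be its projection to $\K^F$, and put $L^F=L\cap\K^F$. If $L$ realizes $M$, these spaces realize $M|F$ and $M/(E\setminus F)$. Put
$$
N=\K^E/\K1_E,\qquad H=N^*.
$$
We identify $e\in E$ with the corresponding coordinate, so that $H$ is spanned by the differences $e-f$. For $J=\{e_0,\dots,e_k\}$ the element
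$$
\omega_J=(e_1-e_0)\wedge\dots\wedge(e_k-e_0)\in\Lambda^kH
$$
is defined up to sign. The algebra $A(M)=A(M;\K)$ is the quotient of the exterior algebra on $E$ by all $\omega_J$ with $J$ dependent. The same elements generate an ideal $I(M)\subset\Lambda H$, and we put $\bA(M)=\Lambda H/I(M)$. These definitions also make sense over $\Z$.

\begin{theorem}[\cite{OS80}, {\cite[Chapters 3 and 5]{OT92}}]\label{OSth}
\leavevmode
\begin{enumerate}
\item The algebra $\bA(M)$ vanishes in degrees greater than $d$, and $\omega_J\notin I(M)$ for every non-empty independent set $J$.
\item If $L$ realizes $M$ over a field $\K$, then $e\mapsto \mathrm{d}e/e$ embeds $A(M;\K)$ in the algebra of rational differential forms on $L$.
\item If $L$ realizes $M$ over $\C$, then $H^*(L\cap T;\Z)\simeq A(M;\Z)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{canlem}
If $A(M;\K)\simeq A(M';\K)$, then $\bA(M;\K)\simeq\bA(M';\K)$. In particular, $n=n'$ and $d=d'$.
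\end{lemma}
\begin{proof}
For any element $a\notin H$ of degree one we have $A(M)=\bA(M)\otimes\Lambda[a]$, so $A(M)/(a)\simeq\bA(M)$. A vector space is not a union of two hyperplanes. Hence we can choose $a\notin H$ whose image does not lie in $H'$.
\end{proof}

An isomorphism $\bA(M')\to\bA(M)$ restricts to an isomorphism $H'\to H$. We call the transposed map $\psi\colon N\to N'$ the {\it dual isomorphism}.

\section{$OS$-rigidity of the property to be a representable matroid}\label{repsec}
In this section $\K$ is infinite, and sets of $\K$-points carry the Zariski topology. For $W\in\Gr(d,N)$ let $\widehat W\subset\K^E$ be its preimage. Since $1_E\in\widehat W$, we have $\omega_J|_W\ne0$ if and only if $J$ is independent in $M(\widehat W)$.

\begin{definition}
The {\it annihilator variety} of $M$ is
$$
Y(M)=\{W\in\Gr(d,N)\colon \omega|_W=0\text{ for all }\omega\in I(M)\}.
$$
Let $R(M)=\{W\colon M(\widehat W)=M\}$. It is the open subset of $Y(M)$ on which $\omega_J|_W\ne0$ for all bases $J$ of $M$.
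\end{definition}

For $\mathcal S\subset Y(M)$ let $I(\mathcal S)$ be the ideal of forms vanishing on every $W\in\mathcal S$. It contains $I(M)$, so
$$
\dim \Lambda H/I(\mathcal S)\leqslant\dim\bA(M).
$$
We call $\mathcal S$ {\it faithful} if equality holds. A dual isomorphism maps $Y(M)$ onto $Y(M')$ and takes faithful sets to faithful sets.

For any $r$-dimensional subspace $L$ and $p\in L\cap T$ put
$$
\gamma(p)=p^{-1}L/\K1_E,\qquad \Gamma(L)=\gamma(L\cap T)=\{W\colon\widehat W\in TL\}.
$$

\begin{lemma}\label{faithlem}
\leavevmode
\begin{enumerate}
\item If $L$ realizes $M$, then $\Gamma(L)$ is an irreducible faithful subset of $R(M)$.
\item Every irreducible faithful subset of $Y(M)$ meets $R(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $L\cap T$ is irreducible and dense in $L$, since $\K$ is infinite. The values of the forms $\mathrm de/e$ at $p$ give the map $L\to\K^E$, $q\mapsto p^{-1}q$. Thus $\omega\in\Lambda H$ vanishes on $\gamma(p)$ if and only if the corresponding differential form vanishes at $p$. If this holds for all $p$, then $\omega\in I(M)$ by Theorem \ref{OSth}(2).

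(2) For each basis $J$ we have $\omega_J\notin I(M)=I(\mathcal S)$. So the condition $\omega_J|_W\neq0$ defines a non-empty open subset of $\mathcal S$. By irreducibility these finitely many subsets have a common point.
\end{proof}

\begin{theorem}\label{repth}
Let $\K$ be an infinite field and $A(M;\K)\simeq A(M';\K)$. Then $M$ is representable over $\K$ if and only if $M'$ is. Moreover, a dual isomorphism maps the closure of $R(M)$ onto the closure of $R(M')$, so $R(M)$ and $R(M')$ have isomorphic dense open subsets.
\end{theorem}
\begin{proof}
It suffices to show that the closure of $R(M)$ is the union of the faithful irreducible components of $Y(M)$. As $R(M)$ is open, its closure is the union of the components that meet it. A faithful component meets $R(M)$ by Lemma \ref{faithlem}(2). Conversely, let a component $Z$ meet $R(M)$. Choose $W\in Z\cap R(M)$ lying on no other component. The irreducible set $\Gamma(\widehat W)$ contains $W$, so it lies in $Z$. Then $Z$ is faithful by Lemma \ref{faithlem}(1).
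\end{proof}

The Salvetti complex of an oriented matroid with underlying matroid $M$ has cohomology ring $A(M)$, see \cite{BZ92}. Thus the next statement extends the non-Pappus example of \cite{DF17} to all matroids that are not representable over $\C$.

\begin{corollary}
Let $M$ be not representable over $\C$, and let $\mathcal X$ be a CW-complex with $H^*(\mathcal X;\C)\simeq A(M;\C)$. Then $\mathcal X$ is not homotopy equivalent to the complement of a central complex arrangement. If $r=3$, then $\pi_1(\mathcal X)$ is not the fundamental group of such a complement.
\end{corollary}
\begin{proof}
The first claim is immediate. For the second, suppose that such an arrangement exists, and let $M'$ be its matroid. The space $H^1$ and the kernel of $\Lambda^2H^1\to H^2$ depend only on the fundamental group. Hence $A(M)$ and $A(M')$ are isomorphic modulo elements of degree at least $3$. By the proof of Lemma \ref{canlem}, $\bA(M)\simeq\bA(M')/\bA^{\geqslant3}(M')$. The right side is $\bA(M'')$ for the truncation $M''$ of $M'$ to rank $3$. A generic section realizes $M''$ over $\C$, contrary to Theorem \ref{repth}.
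\end{proof}

\begin{corollary}\label{hodgecor}
A simple matroid $M$ is representable over $\C$ if and only if $A(M;\C)$ is the cohomology ring of a Zariski open subset $\mathcal X$ of a smooth connected complex projective variety with $b_1=0$.
\end{corollary}
\begin{proof}
If $L$ is a realization, take $\mathcal X=L\cap T$. Conversely, let $\mathcal X$ be given. After blowing up we may assume that its complement is a normal crossing divisor. Global logarithmic forms are closed and embed in $H^*(\mathcal X;\C)$, and since $b_1=0$ they give all of $H^1$, see \cite[3.2.13, 3.2.14]{D71}.

Let $M^+$ be $M$ with a coloop added. Then $H^*(\mathcal X;\C)\simeq A(M)\simeq\bA(M^+)$. For $z\in\mathcal X$ let $W_z$ be the image of the tangent space $T_z\mathcal X$ in $H^1(\mathcal X;\C)^*$ under evaluation of logarithmic forms. Consider the dense open set on which $\dim W_z$ is maximal. A form lies in $I(M^+)$ if and only if it vanishes on all these $W_z$. Hence their dimension is the top degree of $\bA(M^+)$, and they form an irreducible faithful subset of $Y(M^+)$. By Lemma \ref{faithlem}(2), $M^+$ is representable, and so is $M$.
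\end{proof}

\section{The visible contour of an isolated realization}\label{consec}
From here to Theorem \ref{mainth} the field $\K$ is algebraically closed. The {\it visible contour} $Z(L)$ is the closure of $\Gamma(L)$ in $\Gr(d,N)$. For $\mathcal S\subset\Gr(d,N)$ put
$$
C(\mathcal S)=\bigcap_{W\in\mathcal S}W.
$$
This subspace does not change when $\mathcal S$ is replaced by its closure.

Let $L$ be any $r$-dimensional subspace, and let $c$ be the number of connected components of $M(L)$. For $x\in\K^E$ we have $xL\subset L$ if and only if $L$ is the sum of the spaces $L^F$ over the level sets $F$ of $x$, that is, if and only if $x$ is constant on the components. So the stabilizer of $L$ in $T$ has dimension $c$, and $\dim TL=n-c$. If $M(L)$ has a loop, then $\Gamma(L)$ is empty. Otherwise
\begin{equation}\label{dimeq}
\dim Z(L)=r-c,\qquad C(Z(L))=\langle 1_F\colon F\text{ is a component of }M(L)\rangle.
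\end{equation}
An orbit is open in its closure, hence $\Gamma(L)$ is open in $Z(L)$.

The map $T\times R(M)\to\Gr(M)$, $(t,W)\mapsto t\widehat W$, is open and surjective, because its source is identified with the open subset $\{(L,t)\colon t\in L\cap T\}$ of the tautological bundle. The preimage of $TL$ is $T\times\Gamma(L)$. Thus $L$ is isolated if and only if $\Gamma(L)$ is open in $R(M)$. By homogeneity of the orbit it is enough that $\Gamma(L)$ has non-empty interior.

\begin{lemma}\label{translem}
Let $L$ be an isolated realization of $M$, and $\psi\colon N\to N'$ a dual isomorphism. Then $M$ and $M'$ have the same number of components, and $\psi Z(L)=Z(L')$ for an isolated realization $L'$ of $M'$. If $L$ is unique, so is $L'$.
\end{lemma}
\begin{proof}
The set $\Gamma(L)$ is open in $Y(M)$, so $Z(L)$ is a faithful component of $Y(M)$. Then $Z'=\psi Z(L)$ is a faithful component of $Y(M')$. Choose $W'\in Z'\cap R(M')$ on no other component and put $L'=\widehat{W'}$. Then $Z(L')\subset Z'$. Every point of the dense set $Z'\cap R(M')$ contains the indicators of the components of $M'$, hence $C(Z')=C(Z(L'))$. By \eqref{dimeq} we get $c'=c$, and then $Z(L')=Z'$ by dimension. Now $\Gamma(L')$ is a neighbourhood of $W'$ in $Y(M')$, so $L'$ is isolated.

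If $L$ is unique, then $R(M')\subset Z'$ by Theorem \ref{repth}. For any realization $L''$ of $M'$ the set $\Gamma(L'')$ is then open and dense in $Z'$ by \eqref{dimeq}. It meets $\Gamma(L')$, so $L''\in TL'$.
\end{proof}

It remains to recover $U(L)$ from $Z(L)$. {\it Until the end of Section \ref{divsec} we assume that $M$ is connected and $n\geqslant2$.} We write $\Gamma=\Gamma(L)$ and $Z=Z(L)$, so that $\dim Z=d$ and $C(Z)=0$. A {\it divisor} is an irreducible closed subset of $Z$ of dimension $d-1$. It is {\it interior} if it meets $\Gamma$, and {\it boundary} otherwise.

For $\varnothing\neq F\subsetneq E$ put $G=E\setminus F$ and
$$
L_F=L|_F\oplus L^G=\lim_{t\to0}\,(t^{-1}1_F+1_G)L.
$$
This space realizes $M|F\oplus M/F$, which has no loops exactly when $F$ is a flat. If $q\in L$ has no zeros on $F$, and $p\in L^G$ has no zeros on $G$, then $tq+p=(t1_F+1_G)(1_Fq+p+t1_Gq)$. Therefore
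\begin{equation}\label{limeq}
\lim_{t\to0}\gamma(tq+p)=(1_Fq+p)^{-1}L_F/\K1_E.
\end{equation}
Following \cite{FS05}, we call a flat $F\ne\varnothing,E$ a {\it flacet} if $M|F$ and $M/F$ are connected. In this case we put $D_F=Z(L_F)$. The next lemma is essentially known, cf.\ \cite{K93,HKT06}.

\begin{lemma}\label{bdlem}
\leavevmode
\begin{enumerate}
\item The map $\gamma$ induces an isomorphism $U(L)\to\Gamma$.
\item The set $Z\setminus\Gamma$ is the union of the divisors $D_F$ over all flacets $F$.
\item We have $C(D_F)=\K1_F$. If $F$ and $E\setminus F$ are both flacets, then $D_F\cap D_{E\setminus F}=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any two elements $e,f$ lie in a common circuit, so there are bases of the form $J\cup\{e\}$ and $J\cup\{f\}$. The ratio of the corresponding Pl\"ucker coordinates of $p^{-1}L$ is a non-zero constant times $p(f)/p(e)$. These ratios define the inverse morphism.

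(3) The first claim follows from \eqref{dimeq}. On $D_F$ the Pl\"ucker coordinate of $\widehat W$ indexed by $J$ vanishes unless $|J\cap F|=\rk F$. Since $\rk F+\rk(E\setminus F)>r$, the second claim follows.

(2) By \eqref{limeq} and \eqref{dimeq} each $D_F$ is a divisor. It lies in the closed set $Z\setminus\Gamma$, since $M(L_F)\neq M$. The complement of a dense affine open subset of a variety has pure codimension one, so it suffices to show that every boundary divisor is some $D_F$.

The closure of $TL$ is a projective toric variety. Its orbits correspond to the faces of the base polytope of $M$, and an orbit has the dimension of its face (see \cite{GGMS87}). So the matroid of an orbit other than $TL$ has $c\geqslant2$ components, and this orbit contributes to $Z$ a set of dimension at most $r-c$. Hence a boundary divisor comes from an orbit whose matroid has no loops and has two components $F$ and $G$. The corresponding face is a facet on which $|J\cap F|$ is constant. Thus it is the face on which $|J\cap F|$ or $|J\cap G|$ is maximal, say the former. Then the orbit is $TL_F$, the set $F$ is a flacet, and the divisor is $D_F$.
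\end{proof}

\section{Analog of the annihilator lemma}\label{annsec}
For $x\in N\setminus\{0\}$ put
$$
Z_x=\{W\in Z\colon x\in W\},\qquad L_x=\{p\in L\colon xp\in L\}.
$$
Both $L_x$ and the level sets of $x$ are independent of the representative of $x$ in $\K^E$. Since $M$ is connected, $L_x\ne L$.

\begin{definition}
An element $x\in N\setminus\{0\}$ is {\it bad} if $L_x$ is a hyperplane in $L$.
\end{definition}

\begin{lemma}\label{annlem}
We have $\dim Z_x\leqslant d-1$. The divisors contained in $Z_x$ are the following.
\begin{enumerate}
\item The boundary divisors $D_F$ with $x\in\K1_F$. There are at most two of them, and if there are two, they are disjoint.
\item At most one interior divisor $\Delta_x$. It exists if and only if $x$ is bad and $L_x$ meets $T$. In this case $C(\Delta_x)=\{y\in N\colon yL_x\subset L\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Z_x\ne Z$, since $C(Z)=0$. Part (1) follows from Lemma \ref{bdlem}. Part (2) holds because $y\in\gamma(p)$ is equivalent to $yp\in L$, so that $Z_x\cap\Gamma=\gamma(L_x\cap T)$.
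\end{proof}

Thus in the absence of bad elements the boundary is recognized by the dimensions of the sets $Z_x$. For an isolated realization there are only two kinds of bad elements.

\begin{lemma}\label{badlem}
Let $L$ be isolated, and let $x$ be a bad element with level sets $E_1,\dots,E_k$. Then one of the following holds, and for $k=2$ both hold.
\begin{itemize}
\item[(a)] $L_y=L^{E_1}\oplus\dots\oplus L^{E_k}$ for every $y\in N\setminus\{0\}$ constant on each $E_i$.
\item[(b)] $\rk E_1+\dots+\rk E_k=r+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $V_i=L|_{E_i}/L^{E_i}$ and $V=\bigoplus V_i$. Let $P$ be the image of $L$ in $V$, and $a=\dim P$. Each $V_i$ is non-zero by connectivity, and $P$ projects onto it. Fix a representative of $x$. It acts on $V$ with eigenspaces $V_i$. We have $P\cap V_i=0$ for all $i$, so $P$ contains no non-zero invariant subspace.

The subspace $P_1=\{v\in P\colon xv\in P\}$ is a hyperplane in $P$. Put $P_j=\{v\colon v,xv,\dots,x^jv\in P\}$. Then $P_{j+1}$ is the kernel of $x^j\colon P_j\to P/P_1$, hence $P_{a-1}$ contains a vector $v\ne0$. The vectors $v,xv,\dots,x^{a-1}v$ are independent, for otherwise they would span an invariant subspace. So they form a basis of $P$, and each $V_i$ is spanned by the component of $v$. In these coordinates $V=\K^k$, and $P$ is the row space of a Vandermonde matrix. Thus $M(P)$ is the uniform matroid of rank $a$, where $1\leqslant a\leqslant k-1$.

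Let $Q\subset V$ be any realization of this uniform matroid, and let $L(Q)$ be its preimage in $\bigoplus L|_{E_i}$. Take $J\subset E$. The vectors of $\bigoplus L|_{E_i}$ vanishing on $J$ are mapped onto a coordinate subspace $V(J)$ of $V$. The vectors of $L(Q)$ vanishing on $J$ form the preimage of $Q\cap V(J)$ under this map, and $\dim (Q\cap V(J))$ does not depend on $Q$. Hence $L(Q)$ realizes $M$.

Since $L=L(P)$ is isolated, for all $Q$ in a non-empty open subset of $\Gr(a,V)$ there is $t\in T$ with $L(Q)=tL$. We have $L(Q)|_{E_i}=L|_{E_i}$ and $L(Q)^{E_i}=L^{E_i}$. So $t$ preserves these spaces and induces a diagonal map of $V$ taking $P$ to $Q$. Comparing dimensions we get $a(k-a)\leqslant k-1$, that is $a=1$ or $a=k-1$. The first case gives (a), and the second gives (b).
\end{proof}

\section{$OS$-rigid sets of divisors}\label{divsec}
In this section $L$ and $L'$ are isolated realizations of connected matroids, and $\psi\colon N\to N'$ is {\it any} linear isomorphism with $\psi Z=Z'$, where $Z'=Z(L')$.

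\begin{definition}
A {\it series partition} is a partition $\sigma=\{E_1,\dots,E_k\}$ of $E$ such that $k\geqslant3$, all $M|E_i$ are connected, and $\sum\rk E_i=r+1$. Let $X_\sigma\subset N$ be the span of the vectors $1_{E_i}$. It has dimension $k-1$, and these $k$ vectors define a projective frame $\Phi_\sigma$ in $\mathbb P(X_\sigma)$.
\end{definition}

Splitting a part into its components does not change the sum of ranks. So a partition with sum of ranks $r+1$ refines to a series partition if it has at least three parts or has a disconnected part.

For a series partition $L$ is a hyperplane in $\bigoplus L|_{E_i}$:
$$
L=\Bigl\{(p_1,\dots,p_k)\in\bigoplus L|_{E_i}\colon u_1(p_1)+\dots+u_k(p_k)=0\Bigr\}.
$$
All the linear functions $u_i$ are non-zero, since $M$ is connected. Consequently,
\begin{equation}\label{parteq}
\text{if $F\ne E$ is a union of parts, these parts are the components of $M|F$.}
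\end{equation}
Applying this to a level set of $x$ and to its complement, we see that any non-zero $x\in X_\sigma$ determines $\sigma$. Thus $X_\sigma\cap X_\tau=0$ for $\sigma\neq\tau$.

\begin{lemma}\label{thinlem}
The spaces $X_\sigma$ are exactly the maximal subspaces $X\subset N$ such that $\dim X\geqslant2$ and $\dim X/(X\cap W)\leqslant1$ for all $W\in Z$. In particular, $\psi$ maps the collection $\{X_\sigma\}$ onto the collection $\{X_{\sigma'}\}$.
\end{lemma}
\begin{proof}
For $p\in L$ consider $\mu_p\colon X\to\K^E/L$, $x\mapsto xp$. If $p\in T$, its kernel is $X\cap\gamma(p)$. By density, the condition on intersections means that all $\mu_p$ have rank at most one. It holds for $X_\sigma$, since $xL\subset\bigoplus L|_{E_i}$ for $x\in X_\sigma$.

Conversely, let $X$ satisfy both conditions. In a linear space of maps of rank at most one, either all maps vanish on a common hyperplane or all take values in a common line. In the first case there is a non-zero $x\in X$ with $xL\subset L$, which is impossible. So the maps $\mu_p$ define a bilinear form on $X\times L$ with zero kernel in $X$. Hence all non-zero $x\in X$ are bad, and non-proportional elements have different hyperplanes $L_x$. Choose $x\in X$ so general that every element of $X$ is constant on its level sets. There are at least three level sets, and case (a) of Lemma \ref{badlem} is excluded. So (b) holds, and $X\subset X_\sigma$ for some $\sigma$. As different $X_\sigma$ meet in zero, the lemma follows.
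\end{proof}

Fix $\sigma$, and let $B$ be the variety of tuples $b=(b_1,\dots,b_k)$ in which $b_i\in L|_{E_i}$ has no zero coordinates and $u_i(b_i)=1$. Put
$$
V_b=\Bigl(\bigoplus b_i^{-1}L|_{E_i}\Bigr)\Big/\K1_E,\qquad
\nu_b\colon V_b\to X_\sigma,\quad (y_i)\mapsto\sum u_i(b_iy_i)1_{E_i}.
$$
The map $\nu_b$ is a retraction onto $X_\sigma$. Apply \eqref{dimeq} and Lemma \ref{bdlem}(1) to the spaces $L|_{E_i}$. We get $\bigcap_bV_b=X_\sigma$, and $b\mapsto V_b$ identifies $B$ with an open subset of a closed irreducible variety $\overline B\subset\Gr(d+1,N)$ of dimension $r+1-k$.

For a hyperplane $h\subset X_\sigma$ put $W(b,h)=\nu_b^{-1}(h)$. Then
\begin{equation}\label{Weq}
W(b,h)+X_\sigma=V_b,\qquad W(b,h)\cap X_\sigma=h.
\end{equation}
For non-zero $x\in X_\sigma$ let $\Theta_x$ be the closure of $\{W(b,h)\colon b\in B,\ h\ni x\}$.

\begin{lemma}\label{movlem}
\leavevmode
\begin{enumerate}
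\item The subspaces $W(b,h)$ form a dense open subset of $Z$.
\item The set $\Theta_x$ is a divisor, $C(\Theta_x)=\K x$, and $\psi\Theta_x=\Theta'_{\psi x}$.
\item The divisor $\Theta_x$ is a boundary divisor if and only if $[x]\in\Phi_\sigma$. No other boundary divisor lies in $Z_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $h=\{\sum y_i1_{E_i}\colon\sum s_iy_i=0\}$, where $\sum s_i=0$. If all $s_i\ne0$, then $p=(s_ib_i)$ lies in $L\cap T$ and $W(b,h)=\gamma(p)$. By continuity all $W(b,h)$ lie in $Z$. By \eqref{Weq} the resulting map $B\times\mathbb P^{k-2}\to Z$ is injective. Its source has dimension $d$, so its image is dense.

By Lemma \ref{thinlem} the formula $\pi(W)=W+X_\sigma$ defines a morphism from the open set $\{W\in Z\colon X_\sigma\not\subset W\}$ to $\overline B$. Since $B\times\mathbb P^{k-2}$ is proper over $B$, its image is closed in $\pi^{-1}(B)$. Being dense, it equals $\pi^{-1}(B)$.

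(2) By injectivity $\Theta_x$ is a divisor. We have $C(\Theta_x)\subset\bigcap V_b=X_\sigma$, so $C(\Theta_x)=\bigcap_{h\ni x}h=\K x$. Further, $\Theta_x$ is the closure of $Z_x\cap\pi^{-1}(B)$. Hence it is the only divisor in $Z_x$ on which $\pi$ is generically defined and dominant. This description involves only $Z$, $X_\sigma$ and $x$, so it is preserved by $\psi$.

(3) If $[x]\notin\Phi_\sigma$, then a general $h\ni x$ has all $s_i\ne0$, so $\Theta_x$ meets $\Gamma$. If $x=1_{E_i}$, then for a general $h\ni x$ only $s_i$ vanishes, and $W(b,h)\in\Gamma(L_{E_i})$. By \eqref{dimeq} the set $E_i$ is then a flacet, and $\Theta_x=D_{E_i}$. Finally, if $D_F\subset Z_x$, then $F$ is a union of parts. As $M|F$ is connected, \eqref{parteq} shows that $F$ is a single part, so $D_F=\Theta_x$.
\end{proof}

We call the divisors $\Theta_x$, for all $\sigma$ and all non-zero $x\in X_\sigma$, {\it movable}. Both $\psi$ and $\psi^{-1}$ take movable divisors to movable ones.

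\begin{proposition}\label{fixprop}
A non-movable divisor $D$ is a boundary divisor if and only if $\psi D$ is.
\end{proposition}
\begin{proof}
By symmetry it suffices to exclude the case when $D$ is interior and $\psi D$ is a boundary divisor. In this case $C(D)$ is a line $\K x$ by Lemma \ref{bdlem}(3), the element $x$ is bad, and $D=\Delta_x$. Also $x$ lies in no $X_\sigma$, since otherwise $\psi D$ would be movable by Lemmas \ref{thinlem} and \ref{movlem}(3).

Suppose that $x$ has $k\geqslant3$ level sets. In case (a) of Lemma \ref{badlem} we get $\dim C(\Delta_x)\geqslant k-1\geqslant2$, and in case (b) we get $x\in X_\sigma$ for some $\sigma$. Both are impossible. So $x$ has two level sets $F$ and $G$, with $\rk F+\rk G=r+1$ and $L_x=L^F\oplus L^G$.

The matroids $M|F$ and $M|G$ are connected, again because $x$ lies in no $X_\sigma$. The matroid $M(L_x)=M/G\oplus M/F$ has no loops, since $L_x$ meets $T$. The indicators of its components lie in the line $C(\Delta_x)$, so it has only two components. Therefore $F$ and $G$ are flacets. Formula \eqref{limeq} with $q\in L^F$ shows that $\Delta_x$ meets $D_F$. In the same way it meets $D_G$.

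The set $Z'_{\psi x}$ contains three distinct divisors $\psi D$, $\psi D_F$ and $\psi D_G$. By Lemma \ref{annlem}(2) at least one of the last two is a boundary divisor. It meets the boundary divisor $\psi D$, contrary to Lemma \ref{annlem}(1).
\end{proof}

The frames $\Phi_\sigma$ need not be preserved by $\psi$. We now show that this can be corrected. Call a part $E_i$ of $\sigma$ {\it free} if $u_i$ is proportional on $L|_{E_i}$ to a coordinate $e_i\in E_i$, and {\it pinned} otherwise.

\begin{lemma}\label{pinlem}
If $E_i$ is pinned and $\psi X_\sigma=X_{\sigma'}$, then $[\psi1_{E_i}]\in\Phi_{\sigma'}$.
\end{lemma}
\begin{proof}
For $x=1_{E_i}$ the space $L_x$ is the hyperplane $u_i=0$. It meets $T$. Indeed, $\ker u_i$ contains a vector $p_i$ without zero coordinates, and for $j\ne i$ we can take $p_j=s_jb_j$ with non-zero numbers $s_j$ of sum zero. So $\Delta_x$ exists. It differs from the boundary divisor $\Theta_x$, which by Lemma \ref{movlem}(2) is the only movable divisor in $Z_x$. By Proposition \ref{fixprop} the divisor $\psi\Delta_x$ is interior. Then $\Theta'_{\psi x}$ is a boundary divisor by Lemma \ref{annlem}(2), and Lemma \ref{movlem}(3) applies.
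\end{proof}

\begin{lemma}\label{autlem}
Suppose that $\sigma$ has a free part. Let $g\in GL(X_\sigma)$ satisfy $g1_{E_i}=\lambda_i1_{E_i}$, $\lambda_i\in\K^*$, for all pinned parts. Then $g$ extends to $\widetilde g\in GL(N)$ such that $\widetilde gZ=Z$ and $\widetilde g$ acts by a scalar on each $X_\tau$, $\tau\neq\sigma$.
\end{lemma}
\begin{proof}
Let $E_k$ be free, and identify $N$ with the space of functions vanishing at $e_k$. Then $N$ is the direct sum of the following subspaces, on which we define $\widetilde g$:
\begin{itemize}
\item on $\K^{E_i}$, for $E_i$ pinned, it is multiplication by $\lambda_i$;
\item on $\K^{E_i\setminus\{e_i\}}$, for $E_i$ free, it is the identity;
\item on $\K1_{E_i}$, for $E_i$ free and $i\neq k$, it is $g$.
\end{itemize}
This map restricts to $g$ on $X_\sigma$ and is invertible on $N/X_\sigma$, so it is invertible.

Each $V_b$ contains $X_\sigma$ and is the sum of its intersections with the listed subspaces. Hence $\widetilde gV_b=V_b$. We claim that $\nu_b\widetilde g=g\nu_b$. On the summands of the first kind $\nu_b$ takes values in $\K1_{E_i}$. On those of the second kind it vanishes, since $u_i(b_iy)=y(e_i)$ for a free part. On those of the third kind it is the identity. This proves the claim. Thus $\widetilde gW(b,h)=W(b,gh)$, and $\widetilde gZ=Z$.

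The admissible maps $g$ form an irreducible variety containing the identity. By Lemma \ref{thinlem} each $\widetilde g$ permutes the finitely many spaces $X_\tau$, so it preserves each of them. Let $\tau\ne\sigma$. As $\bigcap V_b=X_\sigma$, for a general point $W=W(b,h)$ we have $X_\tau\not\subset V_b$. Then the hyperplane $W\cap X_\tau$ equals $V_b\cap X_\tau$, and so it is invariant under $\widetilde g$. By Lemma \ref{movlem}(1) and \eqref{Weq} for $\tau$, such hyperplanes are dense among all hyperplanes of $X_\tau$. Therefore $\widetilde g$ is scalar on $X_\tau$.
\end{proof}

\begin{proposition}\label{torprop}
There is a linear isomorphism $\chi\colon N\to N'$ such that $\chi\Gamma(L)=\Gamma(L')$. In particular, $U(L)\simeq U(L')$.
\end{proposition}
\begin{proof}
Let $\psi X_\sigma=X_{\sigma'}$. By Lemma \ref{pinlem} the frame $\psi^{-1}\Phi_{\sigma'}$ contains all pinned points of $\Phi_\sigma$. If all parts are pinned, the two frames coincide, and we put $\widetilde g_\sigma=\mathrm{id}$. Otherwise we use that the projective group is transitive on ordered frames. We choose $g_\sigma$ fixing the pinned points and taking $\Phi_\sigma$ to $\psi^{-1}\Phi_{\sigma'}$, and extend it by Lemma \ref{autlem}.

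Put $\chi=\psi\circ\prod_\sigma\widetilde g_\sigma$, with the factors in any order. Then $\chi Z=Z'$ and $\chi\Phi_\sigma=\Phi_{\sigma'}$ for all $\sigma$. Now apply Lemma \ref{movlem} and Proposition \ref{fixprop} to $\chi$. The first shows that $\chi$ matches the movable boundary divisors of $Z$ and $Z'$, and the second that it matches the remaining boundary divisors. Lemma \ref{bdlem} completes the proof.
\end{proof}

\section{Cohomological rigidity of isolated realizations}\label{mainsec}
\begin{theorem}\label{mainth}
Let $\K$ be algebraically closed, and let $L$ be an isolated realization of a simple matroid $M$. Let $M'$ be any simple matroid with $A(M;\K)\simeq A(M';\K)$. Then $M'$ has an isolated realization $L'$ such that the varieties $U(L)$ and $U(L')$ are isomorphic. If $L$ is unique, then $L'$ is unique.
\end{theorem}
\begin{proof}
Take $\psi$ and $L'$ from Lemmas \ref{canlem} and \ref{translem}. We only have to reduce the statement to Proposition \ref{torprop}. As in \cite{EF99}, we replace a direct sum by a parallel connection.

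Let $M=M_1\oplus\dots\oplus M_c$ be the decomposition into components, and $L=\bigoplus L_j$. Choose an element $e_j$ in each component and identify all the $e_j$. The space
$$
L_0=\{(p_j)\in L\colon p_1(e_1)=\dots=p_c(e_c)\}
$$
realizes the parallel connection $M_0$ of the $M_j$, which is simple and connected. Normalizing $p_j(e_j)=1$ we get $U(L)\simeq U(L_0)\times(\K^*)^{c-1}$.

Restriction to the components identifies both $N_0$ and $N/C(Z(L))$ with $\bigoplus N_j$. By dimension, every realization of $M_0$ is the parallel connection of its projections. Hence both $R(M)$ and $R(M_0)$ are identified with $\prod R(M_j)$, and both $\Gamma(L)$ and $\Gamma(L_0)$ with $\prod\Gamma(L_j)$. In particular, $L_0$ is isolated.

Do the same for $L'$, which also has $c$ components. Then $\psi$ induces an isomorphism $N_0\to N_0'$ taking $Z(L_0)$ to $Z(L_0')$. If $N_0=0$, then $U(L_0)$ and $U(L_0')$ are points. Otherwise they are isomorphic by Proposition \ref{torprop}.
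\end{proof}

\begin{corollary}\label{unicor}
Consider two essential central complex arrangements, one of which is unimodular, for example graphic. The following conditions on their complements are equivalent:
\begin{enumerate}
\item their complex cohomology rings are isomorphic;
\item they are homotopy equivalent;
\item they are diffeomorphic;
\item they are isomorphic as algebraic varieties.
\end{enumerate}
\end{corollary}
\begin{proof}
Each condition implies the previous one. A realization of a regular matroid is unique, so (1) implies (4) by Theorems \ref{OSth}(3) and \ref{mainth}.
\end{proof}

The {\it Bergman fan} $\mathcal B(M)\subset\mathbb R^E/\mathbb R1_E$ is the union of the cones spanned by $1_{F_1},\dots,1_{F_j}$ over all chains of flats $F_1\subset\dots\subset F_j$. We call two such fans {\it isomorphic} if an isomorphism of lattices $\Z^E/\Z1_E\to\Z^{E'}/\Z1_{E'}$ takes one union onto the other. Such isomorphisms are studied in \cite{SW23}. We use two known facts. First, $\mathcal B(M)$ is the tropicalization of $U(L)$ for any realization $L$, see \cite[Chapter 4]{MS15}. Second, by I.~Zharkov's theorem \cite{Z13}, the ideal $I(M)$ over $\Z$ consists of the forms vanishing on the linear spans of all cones of $\mathcal B(M)$.

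\begin{corollary}\label{bincor}
Let $M$ be a simple binary matroid, and $M'$ any simple matroid. The following conditions are equivalent:
\begin{enumerate}
\item $A(M;\Z)\simeq A(M';\Z)$;
\item $A(M;\K)\simeq A(M';\K)$ for some field $\K$ over which $M$ is representable;
\item $\mathcal B(M)$ and $\mathcal B(M')$ are isomorphic.
\end{enumerate}
If they hold, then $M'$ is binary, and $M'$ is regular whenever $M$ is.
\end{corollary}
\begin{proof}
Clearly (1) implies (2). Assume (2) and pass to the algebraic closure. Theorem \ref{mainth} gives $U(L)\simeq U(L')$. The units on $U(L)$ are the constant multiples of Laurent monomials of degree zero in the coordinates. Hence the isomorphism extends to a translate of an isomorphism of the tori $T/\K^*$ and $T'/\K^*$. Tropicalizing, we get (3). By Zharkov's theorem (3) implies (1).

Now assume (1). By Theorem \ref{mainth}, $M'$ has a unique realization over $\overline{\mathbb F}_2$. Write it as the row space of a matrix $(I\,|\,P)$, with $I$ the identity matrix. Scale $P$ so that its entries equal $1$ on a fixed spanning forest of the bipartite graph of its non-zero entries. A torus orbit contains only one matrix of this form \cite[Section 6.4]{O11}. Thus $P$ is fixed by the Frobenius map, and $M'$ is binary. If $M$ is regular, then $M'$ is also representable over $\C$ by Theorem \ref{repth}. A binary matroid representable over $\C$ is regular by Tutte's theorem \cite[Section 6.6]{O11}.
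\end{proof}

Under a connectivity assumption the matroid itself can be recovered.

\begin{corollary}\label{matcor}
Let $M$ have an isolated realization over an algebraically closed field $\K$. If $n\geqslant4$ and $M/J$ is connected for all $|J|\leqslant2$, then $M$ is $OS$-rigid over $\K$. In particular, the matroid of a $4$-connected simple graph without triangles is $OS$-rigid over every field.
\end{corollary}
\begin{proof}
The assumptions imply that each $M/e$ is simple, and that all one-element sets are flacets of $M$ and of $M/e$. Let $A(M;\K)\simeq A(M';\K)$. Take $L'$ and $\chi$ from Lemma \ref{translem} and Proposition \ref{torprop}. For $e\in E$ we have $\chi D_{\{e\}}=D_{F'}$ for a flacet $F'$, and so $\chi1_{\{e\}}\in\K1_{F'}$. Put $G'=E'\setminus F'$. The projection of
$$
N'/\K1_{F'}=\K^{F'}/\K1_{F'}\oplus\K^{G'}/\K1_{G'}
$$
onto the first summand preserves the image of every $W'\in D_{F'}$.

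Transport this projection to $N/\K1_{\{e\}}$. There the members of $D_{\{e\}}$ form the visible contour of the realization $L^{E\setminus\{e\}}$ of $M/e$. By Lemma \ref{bdlem}(3) all $1_{\{f\}}$, $f\ne e$, are eigenvectors of the projection. They form a projective frame, so the projection is scalar, and $|F'|=1$ or $|G'|=1$. The latter is impossible, since $F'$ is a flat and $M'$ has no coloops.

We obtain a bijection $e\mapsto e'$ with $\chi1_{\{e\}}=\lambda_e1_{\{e'\}}$. The relation $\sum1_{\{e\}}=0$ forces all $\lambda_e$ to be equal. So this bijection takes $\Gamma(L)$ to $\Gamma(L')$, and $M\simeq M'$.

For the last claim, contracting at most two edges in such a graph gives a $2$-connected graph without loops, whose matroid is connected.
\end{proof}

\section{The algebras of $Q_6$, $R_6$, $M(K_4)$ and of free coextensions}\label{exsec}
Let $Q_6$ and $R_6$ be the rank $3$ matroids on $\{1,\dots,6\}$ whose only lines with more than two points are $123$, $145$ and $123$, $456$ respectively. This is the classical pair with isomorphic algebras (see \cite{F01}). In suitable bases of differences both reduced algebras equal
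$$
\Lambda[x_1,\dots,x_5]/(x_1x_2,\ x_3x_4,\ \Lambda^3)
$$
over $\Z$. The matroid $R_6$ is ternary, since it consists of two lines of the projective plane over $\mathbb F_3$ without their common point. The matroid $Q_6$ is not, since $Q_6/6$ is a line with five points. So Theorem \ref{repth} fails for $\K=\mathbb F_3$.

The same pair shows that in Theorem \ref{mainth} the realization has to be isolated. In rank $3$ the Bergman fan is the cone over the incidence graph of points and lines. For $Q_6$ this graph has a vertex of valency $5$, while for $R_6$ all valencies are at most $4$. Hence $U(L)\not\simeq U(L')$ for any complex realizations of these two matroids.

For $M=M(K_4)$ the variety $U(L)$ is the moduli space $M_{0,5}$. There are ten flacets, namely six edges and four triangles. The group $S_5$ acts on $\bA(M)$ and permutes the ten boundary divisors transitively. Thus the algebra does not distinguish the hyperplanes from the other boundary divisors, and the argument of Corollary \ref{matcor} does not extend to all $3$-connected graphs.

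Finally, the condition $b_1=0$ in Corollary \ref{hodgecor} is necessary. Let $M_0$ be a simple matroid on $\{1,\dots,m\}$ that is not representable over $\C$, and let $\mathcal E$ be an elliptic curve. Put
$$
\mathcal X=\bigl\{z\in\mathcal E^m\colon\{i\colon z_i=0\}\text{ is independent in }M_0\bigr\}.
$$
This is a polyhedral product of the pair $(\mathcal E,\mathcal E\setminus\{0\})$. Replacing $\mathcal E\setminus\{0\}$ by a wedge of two circles, we obtain a homotopy equivalent coordinate subcomplex of the torus $(S^1)^{2m}$. So $H^*(\mathcal X)$ is the quotient of $\Lambda[a_1,b_1,\dots,a_m,b_m]$ by the monomials $\prod_{i\in J}a_ib_i$, where $J$ runs over the circuits of $M_0$.

Let $M_1$ be obtained from $M_0$ by replacing each element by a series pair, and let $M$ be the free coextension of $M_1$ by an element $u$. For $J\not\ni u$, the set $J\cup\{u\}$ is dependent in $M$ exactly when $J$ is dependent in $M_1$. The set $J$ is dependent in $M$ exactly when it has nullity at least two in $M_1$, and then $\omega_J$ is a combination of the relations $\omega_{(J\setminus\{e\})\cup\{u\}}$. Thus in the generators $e-u$ the algebra $\bA(M)$ has the presentation above. We conclude that $A(M)\simeq H^*(\mathcal X\times\C^*)$, although $M$ has the non-representable minor $M_0$.

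\begin{thebibliography}{GGMS87}
\bibitem[BZ92]{BZ92} A.~Bj\"orner, G.M.~Ziegler, {\it Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. 5 (1992), 105--149.
\bibitem[D71]{D71} P.~Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem[DF17]{DF17} E.~Delucchi, M.~Falk, {\it An equivariant discrete model for complexified arrangement complements}, Proc. Amer. Math. Soc. 145 (2017), 955--970.
\bibitem[DK93]{DK93} I.~Dolgachev, M.~Kapranov, {\it Arrangements of hyperplanes and vector bundles on $\mathbb P^n$}, Duke Math. J. 71 (1993), 633--664.
\bibitem[E20]{E20} N.~Erokhovets, {\it $B$-rigidity of the property to be an almost Pogorelov polytope}, arXiv:2004.04873.
\bibitem[EF99]{EF99} C.~Eschenbrenner, M.~Falk, {\it Orlik--Solomon algebras and Tutte polynomials}, J. Algebraic Combin. 10 (1999), 189--199.
\bibitem[F93]{F93} M.~Falk, {\it Homotopy types of line arrangements}, Invent. Math. 111 (1993), 139--150.
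\bibitem[F97]{F97} M.~Falk, {\it Arrangements and cohomology}, Ann. Comb. 1 (1997), 135--157.
\bibitem[F01]{F01} M.~Falk, {\it Combinatorial and algebraic structure in Orlik--Solomon algebras}, European J. Combin. 22 (2001), 687--698.
\bibitem[FMV13]{FMV13} D.~Faenzi, D.~Matei, J.~Vall\`es, {\it Hyperplane arrangements of Torelli type}, Compos. Math. 149 (2013), 309--332.
\bibitem[FMW15]{FMW15} F.~Fan, J.~Ma, X.~Wang, {\it $B$-rigidity of flag $2$-spheres without $4$-belt}, arXiv:1511.03624.
\bibitem[FS05]{FS05} E.M.~Feichtner, B.~Sturmfels, {\it Matroid polytopes, nested sets and Bergman fans}, Port. Math. 62 (2005), 437--468.
\bibitem[GGMS87]{GGMS87} I.M.~Gelfand, R.M.~Goresky, R.D.~MacPherson, V.V.~Serganova, {\it Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987), 301--316.
\bibitem[HKT06]{HKT06} P.~Hacking, S.~Keel, J.~Tevelev, {\it Compactification of the moduli space of hyperplane arrangements}, J. Algebraic Geom. 15 (2006), 657--680.
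\bibitem[K93]{K93} M.~Kapranov, {\it Chow quotients of Grassmannians I}, Adv. Soviet Math. 16, Part 2 (1993), 29--110.
\bibitem[MS15]{MS15} D.~Maclagan, B.~Sturmfels, {\it Introduction to tropical geometry}, Amer. Math. Soc., 2015.
\bibitem[O11]{O11} J.~Oxley, {\it Matroid theory}, 2nd ed., Oxford Univ. Press, 2011.
\bibitem[OS80]{OS80} P.~Orlik, L.~Solomon, {\it Combinatorics and topology of complements of hyperplanes}, Invent. Math. 56 (1980), 167--189.
\bibitem[OT92]{OT92} P.~Orlik, H.~Terao, {\it Arrangements of hyperplanes}, Springer, 1992.
\bibitem[R11]{R11} G.~Rybnikov, {\it On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. 45 (2011), 137--148.
\bibitem[SW23]{SW23} K.~Shaw, A.~Werner, {\it On the birational geometry of matroids}, Comb. Theory 3 (2023), no.~2.
\bibitem[V00]{V00} J.~Vall\`es, {\it Nombre maximal d'hyperplans instables pour un fibr\'e de Steiner}, Math. Z. 233 (2000), 507--514.
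\bibitem[Z13]{Z13} I.~Zharkov, {\it The Orlik--Solomon algebra and the Bergman fan of a matroid}, J. G\"okova Geom. Topol. 7 (2013), 25--31.
\end{thebibliography}

\end{document}
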